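\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the Cosserat Spectrum of Rectangles and Regular Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectral type of the Cosserat operator
$S=\dv\Delta^{-1}\nabla$, the Schur complement of the Stokes system, on
every rectangle and every regular polygon. Let $N$ be the number of
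vertices and $\omega$ the interior angle. We prove that the interval
\[
 \Bigl[\frac12-\frac{\sin\omega}{2\omega},\
       \frac12+\frac{\sin\omega}{2\omega}\Bigr]
\]
of essential spectrum contains no eigenvalue, and that the spectrum there
is purely absolutely continuous of multiplicity $N$. Together with a
recent theorem of Liu, this shows that a regular polygon, and in
particular the square, has no non-trivial Cosserat eigenvalue. A rectangle
has finitely many, each simple within a parity class. The proof counts the
sign changes that the corners force on the coefficients of an
eigenfunction and bounds them by total positivity. For rectangles the
count has to be exact, and a borderline case is excluded by a comparison
with an explicit meromorphic function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

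The Cosserat eigenvalue problem on a bounded plane domain $\Omega$ asks
for the numbers $\sigma$ such that
\begin{equation}\label{eq:cosserat}
 \sigma\Delta u=\nabla\dv u,\qquad u\in H_0^1(\Omega)^2,
\end{equation}
has a non-zero solution. E.~and F.~Cosserat \cite{Cosserat} introduced it
in 1898, in three dimensions, in order to expand elastic displacements in
functions that do not depend on the material. If $\sigma\ne0$, then
$p=\dv u$ is an eigenfunction of the bounded self-adjoint operator
\[
 S=\dv\Delta^{-1}\nabla:L_0^2(\Omega)\longrightarrow L_0^2(\Omega).
\]
Here $\Delta$ is the Dirichlet Laplacian and $L^2_0(\Omega)$ consists of
the real square-integrable functions of mean zero. The bottom of the
spectrum of $S$ is the square of the inf-sup constant of the divergence.
The values $\sigma=0,1$ are eigenvalues of \eqref{eq:cosserat} on every
domain and are called trivial.

On a smooth domain the essential spectrum of $S$ is contained in
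$\{1/2,1\}$, by Mikhlin's theorem \cite{Mikhlin}, so the eigenfunctions
are complete. Friedrichs \cite{Friedrichs} studied an equivalent problem
for holomorphic functions and found that corners create further essential
spectrum; see also \cite{PutinarShapiro}. Its extent on polygons was
determined by Costabel, Crouzeix, Dauge and Lafranche \cite{CCDL}. Liu
\cite{Liu} recently proved that on a regular polygon there is no other
spectrum.

Throughout the paper, $\Omega$ is a rectangle or a convex regular polygon,
with $N$ vertices and interior angle $\omega$, and
\[
 \kappa=\frac{\sin\omega}{\omega},\qquad
 \I=\Bigl[\frac{1-\kappa}2,\frac{1+\kappa}2\Bigr].
\]
For these domains, \cite[Theorem~3.3]{CCDL} and \cite[Theorem~1.1]{Liu}
read as follows.

\medskip
\noindent\textbf{Theorem A.}
\emph{We have $\sigma_{\mathrm{ess}}(S)=\I\cup\{1\}$. If $\Omega$ is
regular, then $|\int_\Omega f^2|\le\kappa\int_\Omega|f|^2$ for every
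holomorphic $f\in L^2(\Omega)$ of mean zero, and hence
$\sigma(S)=\I\cup\{1\}$.}
\medskip

The last implication uses the standard Lemma~\ref{lem:friedrichs} below.
Long rectangles do have eigenvalues outside $\I$; see
\cite[Section~5]{CCDL}.

Theorem A does not say whether \eqref{eq:cosserat} has non-zero solutions
for $\sigma\in\I$, where the boundary value problem is not Fredholm. As
far as we know, neither this question nor the spectral type of $S$ has
been settled for any polygon, including the square. A related operator
shows that eigenvalues are a real possibility. The Neumann--Poincar\'e
operator of a domain with corners has no singular continuous spectrum
\cite{Perfekt}, but it can have eigenvalues embedded in its essential
spectrum \cite{LiShipman}.

\subsection{Main results}

On a rectangle, $S$ commutes with the reflections in the two axes of
symmetry. We call their four joint eigenspaces the \emph{parity classes}.

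\begin{theorem}\label{thm:main}
Let $\Omega$ be a rectangle of any aspect ratio or a regular polygon.
\begin{enumerate}
\item The absolutely continuous spectrum of $S$ is $\I$, with
multiplicity $N$, and $\sigma_{\mathrm{sc}}(S)=\varnothing$.
\item No point of $\I$, including its midpoint and its endpoints, is an
eigenvalue:
\[
 \sigma_{\mathrm p}(S)\cap\I=\varnothing.
\]
\item If $\Omega$ is a rectangle, then $S$ has finitely many eigenvalues
other than $1$. Each has multiplicity at most one in each parity class,
and an eigenfunction in such a class is unbounded near every vertex.
\end{enumerate}
\end{theorem}

On a regular polygon the Cosserat problem therefore has only its trivial
solutions, and the eigenfunction expansion valid on smooth domains is
replaced entirely by an integral.

\begin{corollary}\label{cor:regular}
Let $\Omega$ be a regular $N$-gon. For every
$\sigma\in\mathbb C\setminus\{0,1\}$, the only solution of
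\eqref{eq:cosserat} is $u=0$. The restriction of $S$ to $\ker(S-I)^\perp$
is unitarily equivalent to multiplication by the variable on
$L^2(\I;\R^N)$.
\end{corollary}

\begin{proof}
By Theorem A and parts (1) and (2) of Theorem~\ref{thm:main}, the only
eigenvalue of $S$ is $1$, and the rest of the spectrum is absolutely
continuous of multiplicity $N$. If $u$ solves \eqref{eq:cosserat}, then
$p=\dv u$ satisfies $Sp=\sigma p$. Thus $p=0$, and $\sigma\Delta u=0$
gives $u=0$.
\end{proof}

Theorem A is used only in this corollary.

\subsection{Proof strategy for Theorem~\ref{thm:main}}

We replace $S$ by the Friedrichs operator $F$ on the Bergman space and
write $F$ in an orthonormal basis adapted to $\Omega$. In a logarithmic
variable, the resulting matrices are exponentially decaying perturbations
of convolution operators. Smooth scattering theory then gives part (1).

The main work is part (2). An eigenfunction cannot vanish to infinite
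order at a vertex. If its eigenvalue lies in the essential spectrum, its
leading exponent at the vertex is not real, so its coefficients oscillate.
For a regular polygon the matrix of $F$ splits into strictly totally
positive blocks. We show that the oscillation is too fast for the number
of large singular values of their finite sections. This counting argument
is due to Ma, Lu and Zu \cite[Section~4.3]{MaLuZu}, who used it for a
weighted Hankel operator.

For a rectangle the matrix has two diagonal parts, which destroy total
positivity, and we count sign changes exactly. The eigenvalue equation
applies the kernel $(t+\tau)^{-2}$ twice. By localizing a Cauchy transform
along a curve on which its imaginary part has one sign, we show that each
application loses at least one sign change. Each diagonal part can restore
at most one. When gains and losses balance, we obtain enough information
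on the zeros to compare the Cauchy transform with
$\sin(b\sqrt t)/\sinh(a\sqrt t)$, where $2a$ and $2b$ are the sides. This
produces two incompatible strict inequalities.

\subsection{Organization of the paper}

Section~2 collects facts on the Friedrichs operator, on sign changes and
on the corner symbol. Section~3 computes the matrices and proves part (1).
Parts (2) and (3) are proved in Sections~4 and~5. Section~6 lists some
questions.

\section{Preliminaries}

\subsection{The Friedrichs operator}

Let $\A$ be the space of holomorphic functions in $L^2(\Omega)$, regarded
as a \emph{real} Hilbert space with $(f,g)=\Re\int_\Omega f\bar g$.
Spectral notions for operators on real spaces refer to their
complexifications. If $P$ is the Bergman projection, the Friedrichs
operator is the self-adjoint contraction
\[
 Ff=P\bar f,\qquad (Ff,g)=\Re\int_\Omega fg .
\]
It satisfies $F(if)=-iFf$, so its eigenvalues come in pairs $\pm\mu$. The
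eigenspaces for $1$ and $-1$ consist of the real and the imaginary
constants. Let $\A_0$ be their orthogonal complement. The equation
$Ff=\mu f$ is equivalent to
\begin{equation}\label{eq:weak}
 \int_\Omega fg=\mu\int_\Omega\bar fg,\qquad g\in\A ,
\end{equation}
and is preserved when $f$ is composed with a map $z\mapsto cz+c'$.

\begin{lemma}\label{lem:friedrichs}
The restriction of $S$ to $\ker(S-I)^\perp$ is unitarily equivalent to
$(I-F)/2$ on $\A_0$. For $|\mu|<1$, the map $f\mapsto\Re f$ is a bijection
from $\ker(F-\mu)$ onto $\ker(S-\frac{1-\mu}2)$.
\end{lemma}

\begin{proof}
Write a vector field as $v=v_1+iv_2$, so that $2\partial v=\dv v+i\curl v$.
For $v\in H_0^1$ we have $\|2\partial v\|=\|\nabla v\|$, and by Weyl's
lemma the functions $2\partial v$ fill $\A^\perp$. Hence
\[
 \langle Sp,p\rangle
 =\sup_{v\in H^1_0}\frac{(\int_\Omega p\dv v)^2}{\|\nabla v\|^2}
 =\|p-Pp\|^2 .
\]
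Define $T:L_0^2\to\A_0$ by $Tp=Pp$. Then $T^*f=\Re f$, $T^*T=I-S$, and
$TT^*=(I+F)/2$ is injective. Both claims follow from the polar
decomposition of $T$.
\end{proof}

Let $z_1,\dots,z_N$ be the vertices and $e_1,\dots,e_N$ the inward unit
vectors along the bisectors. Fix $r_0>0$ such that all the points
$z_j+r_0e_j$ lie in $\Omega$, and let $\Omega'$ be their convex hull. The
mean value inequality on discs of radius comparable to $r$ gives
\begin{equation}\label{eq:trace}
 \int_0^{r_0}|f(z_j+re_j)|^2\,r\dd r\le C\|f\|^2,\qquad f\in\A .
\end{equation}
The next lemma is a form of the Motzkin--Schoenberg formula \cite{Davis}.

\begin{lemma}\label{lem:quadrature}
If $g$ is a product of two elements of $\A$, then
\[
 \int_\Omega g=\sin\omega\sum_{j=1}^N\int_0^{r_0}g(z_j+re_j)\,r\dd r
 +\Lambda(g),\qquad |\Lambda(g)|\le C\max_{\Omega'}|g| .
\]
If $\Omega'$ is a single point, then $\Lambda=0$.
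\end{lemma}

\begin{proof}
Polynomials are dense in $\A$, so by \eqref{eq:trace} we may assume that
$g$ is a polynomial. Choose $\Phi$ with $\Phi''=g$ and $\Phi=\Phi'=0$ at
one point of $\Omega'$. Green's formula and an integration by parts give
\[
 \int_\Omega g=-\frac1{2i}\oint_{\partial\Omega}\Phi'\dd\bar z
 =\sin\omega\sum_j\bar e_j^{\,2}\,\Phi(z_j).
\]
Now expand $\Phi(z_j)$ about $z_j+r_0e_j$ to first order. The remainder is
$e_j^2\int_0^{r_0}g(z_j+re_j)\,r\dd r$, and the other terms make up
$\Lambda(g)$.
\end{proof}

\subsection{Sign changes and the corner symbol}

We write $\var(x)$ for the number of sign changes of a finite real
sequence, with zeros omitted. For a real measure $\nu$ on $(0,\infty)$,
$\var(\nu)$ is the least $n$ such that $(0,\infty)$ splits into $n+1$
intervals on each of which $\nu$ has one sign. When
$\int\tau^{-2}\dd|\nu|<\infty$, put
\[
 \widehat\nu(t)=\int\frac{\mathrm d\nu(\tau)}{(t+\tau)^2},\qquad t>0 .
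\]
A matrix is \emph{strictly totally positive} if all its minors are
positive. We use two classical facts \cite{GK,Karlin}.
\begin{itemize}
\item[(T1)] If $\nu\ne0$, then $\widehat\nu$ has at most $\var(\nu)$ zeros
in $(0,\infty)$, counted with multiplicity. For increasing positive
sequences $(t_n)$ and $(\tau_m)$, the matrix $((t_n+\tau_m)^{-2})$ is
strictly totally positive.
\item[(T2)] For a finite, symmetric, strictly totally positive matrix, a
non-zero real combination of eigenvectors for the $n$ largest eigenvalues
has at most $n-1$ sign changes.
\end{itemize}
Statement (T1) follows from the corresponding properties of the Laplace
kernel, applied twice, because
$(t+\tau)^{-2}=\int_0^\infty ue^{-ut}e^{-u\tau}\dd u$.

The symbol attached to a corner is
\[
 \mm(w)=\kappa\,\frac{\pi w}{\sin\pi w}.
\]
The function $\mm(i\xi)=\kappa\pi\xi/\sinh\pi\xi$ has negative derivative
for $\xi>0$ and maps $(0,\infty)$ onto $(0,\kappa)$.

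\begin{lemma}\label{lem:roots}
Suppose that $0<\mu\le\kappa$, or that $\kappa=2/\pi$ and $0<\mu<1$.
Consider the solutions $w=\rho+i\eta$ with $\rho>0$ of the two equations
$\mm(w)=\pm\mu$.
\begin{enumerate}
\item There is a real solution only if $\mu>\kappa$. It is then unique,
lies in $(0,1/2)$ and belongs to the plus sign.
\item A non-real solution satisfies $\rho>1$, $\rho\notin\mathbb Z$ and
$\mm(i\eta)<\mu$.
\item All solutions are simple. A vertical line contains at most one
solution up to conjugation, and a vertical strip contains finitely many.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi w=x+iy$ and $c=\kappa/\mu>2/\pi$. The equations become
$\sin(x+iy)=\pm c(x+iy)$. The function $\sin x/x$ decreases from $1$ to
$2/\pi$ on $(0,\pi/2]$, with non-zero derivative, and has modulus at most
$2/\pi$ afterwards. This settles the real solutions. If $y\ne0$, then
\[
 \sin x\cosh y=\pm cx,\qquad \cos x\sinh y=\pm cy .
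\]
Thus $\sin x\cos x\ne0$ and $\tan x/x=\tanh y/y\in(0,1)$, which forces
$x>\pi$. The root is simple because $\cos(x+iy)$ is not real. Taking
moduli gives
\[
 \sinh^2y-c^2y^2=c^2x^2-\sin^2x>0 .
\]
Positivity of the left side means that $\mm(i\eta)<\mu$. The left side is
a convex function of $y^2$ that vanishes at $0$, so $x$ determines $y^2$.
Finally, $\mm(w)\to0$ as $|\eta|\to\infty$, uniformly in vertical strips.
\end{proof}

\section{The operator $F$ and its continuous spectrum}

\subsection{The matrix for a regular polygon}

Let the vertices be the $N$th roots of unity. Let $\varphi$ map $\Omega$
conformally onto the unit disc, with $\varphi(0)=0$ and $\varphi'(0)>0$,
and put
\[
 E_j=\sqrt{j/\pi}\,\varphi^{j-1}\varphi',\qquad j\ge1 .
\]
The functions $E_j$ and $iE_j$ form an orthonormal basis of $\A$. Define
$r(u)$ by $\varphi(1-r(u))=e^{-u}$ for $u>0$. The Schwarz--Christoffel
formula gives $r'(u)=Ce^{-u}(1-e^{-Nu})^{-2/N}$. Hence, as $u\to0$,
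\begin{equation}\label{eq:ru}
 r(u)=C'u^{\omega/\pi}(1+O(u)),\qquad
 W(u):=\frac{r(u)}{r'(u)}=\frac\pi\omega u+O(u^2),
\end{equation}
while $W(u)=O(e^u)$ as $u\to\infty$. Also
$E_j(1-r(u))=\sqrt{j/\pi}\,e^{-ju}/r'(u)$.

By rotational symmetry, $B_{jk}=\int_\Omega E_jE_k$ vanishes unless
$j+k\equiv2\pmod N$. In that case Lemma~\ref{lem:quadrature}, with
$r_0=1$, gives
\begin{equation}\label{eq:Bregular}
 B_{jk}=\frac{N\sin\omega}{\pi}\sqrt{jk}\int_0^\infty e^{-(j+k)u}W(u)\dd u
 =\frac{N\kappa\sqrt{jk}}{(j+k)^2}\Bigl(1+O\Bigl(\frac1{j+k}\Bigr)\Bigr).
\end{equation}
Thus $F$ has the matrix $B\oplus(-B)$. The matrix $B$ goes back to
Zsupp\'an \cite{Zsuppan}, and Liu \cite{Liu} expressed its entries as
moments. Since $W>0$, the integral form of the Cauchy--Binet formula shows
that every block $(B_{jk})_{j\equiv h,\ k\equiv2-h}$ is strictly totally
positive.

\subsection{The matrix for a rectangle}

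Let $\Omega=(-a,a)\times(-b,b)$ and $z=x+iy$. For
$\epsilon=(\epsilon_1,\epsilon_2)\in\{\pm1\}^2$, let $\A_\epsilon$ consist
of those $f\in\A$ for which
\[
 f(-\bar z)=\epsilon_1\overline{f(z)},\qquad
 f(\bar z)=\epsilon_2\overline{f(z)} .
\]
These four spaces reduce $F$ and correspond to the parity classes of
$\Re f$. Let $k_1<k_2<\cdots$ be the positive solutions of
$e^{2iak}=\epsilon_1$, and $l_1<l_2<\cdots$ those of
$e^{2ibl}=\epsilon_2$. For such $k$ and $l$, the functions
\[
 E_k=e^{-ik(z-a)}+\epsilon_2e^{ik(z-a)},\qquad
 H_l=e^{l(z-ib)}+\epsilon_1e^{-l(z-ib)}
\]
belong to $\A_\epsilon$. Set
\begin{equation}\label{eq:coefficients}
\begin{aligned}
 d_m&=\epsilon_2\frac{2bk_m}{\sinh2bk_m},&
 \alpha_m&=\frac4a\,k_m^3(\tanh bk_m)^{\epsilon_2},\\
 d_n'&=\epsilon_1\frac{2al_n}{\sinh2al_n},&
 \beta_n&=\frac4b\,l_n^3(\tanh al_n)^{\epsilon_1}.
\end{aligned}
\end{equation}
Systems of the following type are familiar from the superposition method
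of Lam\'e and Koialovich; see \cite{Meleshko}.

\begin{lemma}\label{lem:rectangle}
After normalization, the $E_{k_m}$ and $H_{l_n}$ form an orthonormal basis
of $\{f\in\A_\epsilon:(f,1)=0\}$. In this basis $F$ has the matrix
\[
 \begin{pmatrix}\operatorname{diag}(d_m)&B\\
 B^{\mathsf T}&\operatorname{diag}(d_n')\end{pmatrix},
 \qquad B_{mn}=\frac{\sqrt{\alpha_m\beta_n}}{(k_m^2+l_n^2)^2}.
\]
\end{lemma}

\begin{proof}
With $h(y)=e^{ky}+\epsilon_2e^{-ky}$ and $g(x)=e^{lx}+\epsilon_1e^{-lx}$,
\begin{align*}
 E_k&=h(y)\cos k(x-a)-ik^{-1}h'(y)\sin k(x-a),\\
 H_l&=g(x)\cos l(y-b)+il^{-1}g'(x)\sin l(y-b).
\end{align*}
For different $k$, the real parts of the $E_k$ are orthogonal, and so are
the imaginary parts. Moreover,
\[
 \|E_k\|^2=\frac{4a\sinh2bk}{k},\qquad (FE_k,E_k)=8ab\,\epsilon_2 .
\]
The analogous statements hold for the $H_l$. Integration by parts gives
\[
 \int_{-a}^ag\cos k(x-a)\dd x=\frac{2g'(a)}{k^2+l^2},\qquad
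 \int_{-a}^ag'\sin k(x-a)\dd x=-\frac{2kg'(a)}{k^2+l^2},
\]
and similarly in $y$. Therefore
\[
 \int_\Omega\Re E_k\Re H_l=-\int_\Omega\Im E_k\Im H_l
 =\frac{4g'(a)h'(b)}{(k^2+l^2)^2}.
\]
So $(E_k,H_l)=0$, and $(FE_k,H_l)$ is twice this number. Since
$h'(b)^2=2k^2\sinh(2bk)(\tanh bk)^{\epsilon_2}$, and likewise for $g'(a)$,
normalization gives the stated matrix.

For completeness, let $f$ be orthogonal to the $E_k$ and $H_l$ of all four
classes. Let $k\in\frac\pi{2a}\mathbb Z_{\ge0}$ and
$l\in\frac\pi{2b}\mathbb Z_{\ge0}$. Then $(f,2\partial v)=0$ for
\[
 v=e^{\pm ky}\sin k(x-a)\quad\text{and}\quad v=ie^{\pm lx}\sin l(y-b),
\]
and also for all $v\in H^1_0$. Each of the fields
$\sin k(x-a)\cos l(y-b)$ and $i\cos k(x-a)\sin l(y-b)$ is a real
combination of the displayed ones plus an element of $H^1_0$. Applying
$2\partial$ to these two fields, we find that $f$ is orthogonal to
\[
 \cos k(x-a)\cos l(y-b)\quad\text{and}\quad i\sin k(x-a)\sin l(y-b)
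\]
whenever $(k,l)\ne(0,0)$. Hence $f$ is a real constant.
\end{proof}

\subsection{Absolutely continuous and singular continuous spectra}
\label{sec:continuous}

We use the following result of smooth scattering theory
\cite[Sections~4.6 and~4.7]{Yafaev}. Let $H=H_0+G^*AG$, where $H_0$ is
self-adjoint, $G$ is bounded, and $A$ is compact and self-adjoint. Suppose
that the spectrum of $H_0$ in an open interval is purely absolutely
continuous of constant multiplicity. Suppose also that, in a spectral
representation $\mathcal F$ of $H_0$, the maps
$u\mapsto(\mathcal FG^*u)(\lambda)$ are bounded and locally H\"older
continuous in norm on that interval, with exponent greater than $1/2$.
Then $H$ has no singular continuous spectrum in the interval, and the
absolutely continuous parts of $H$ and $H_0$ there are unitarily
equivalent.

\begin{proof}[Proof of part (1) of Theorem~\ref{thm:main}]
Our bases consist of $2N$ families. For a regular polygon these are the
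$E_j$, and the $iE_j$, with $j$ in a fixed residue class. For a rectangle
they are the $E_k$, and the $H_l$, of a fixed parity class; we ignore the
constant $1$.

To the $m$th member of a family attach the number $s_m$ equal to $j$,
$k^2$ or $l^2$, respectively. Partition $\R_+$ into consecutive intervals
$D_m$, with $D_m=[\log s_m,\log s_{m+1})$ for large $m$, and send the
$m$th normalized member to $|D_m|^{-1/2}\mathbf 1_{D_m}$. This identifies
$F\oplus0$ with an integral operator $H$ on $L^2(\R_+;\R^{2N})$.

Up to a factor $1+O(s_m^{-1/2})$, the length $|D_m|$ equals $N/j$,
$2\pi/(ak)$ or $2\pi/(bl)$. Put
\[
 \chi(t)=\frac{\kappa}{4\cosh^2(t/2)} .
\]
By \eqref{eq:Bregular} and Lemma~\ref{lem:rectangle}, each non-zero block
of $B$ has the kernel
\begin{equation}\label{eq:kernel}
 \chi(t-t')\bigl(1+O(e^{-t/2}+e^{-t'/2})\bigr)
 =\chi(t-t')+O(e^{-(t+t')/4}).
\end{equation}
The kernels coming from $d_m$ and $d_n'$ obey the same error bound, and so
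does $\chi(t+t')$. Consequently
\begin{equation}\label{eq:H}
 H=H_0+GAG,\qquad H_0=\Sigma\otimes C_0 .
\end{equation}
Here $G$ is multiplication by $e^{-t/8}$, $A$ is Hilbert--Schmidt, $C_0$
has the kernel $\chi(t-t')+\chi(t+t')$, and $\Sigma$ is a symmetric
$2N\times2N$ matrix with $\Sigma^2=I$ and trace zero.

The cosine transform turns $C_0$ into multiplication by $\mm(i\xi)$,
$\xi>0$. Hence $H_0$ has purely absolutely continuous spectrum
$[-\kappa,\kappa]$ of multiplicity $N$. The functional
$u\mapsto\int_0^\infty\cos(\xi t)e^{-t/8}u(t)\dd t$ depends smoothly on
$\xi$ in norm, so the quoted result applies on $(-\kappa,0)$ and on
$(0,\kappa)$. By Weyl's theorem the spectrum of $H$ outside
$[-\kappa,\kappa]$ is discrete. The three remaining points cannot carry a
continuous measure. Lemma~\ref{lem:friedrichs} transfers the conclusions
to $S$.
\end{proof}

\section{Absence of eigenvalues in the essential spectrum}

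By Lemma~\ref{lem:friedrichs} and the symmetry $f\mapsto if$, part (2) of
Theorem~\ref{thm:main} says that $F$ has no eigenvalue in $[0,\kappa]$.

\subsection{The leading term at a vertex}

Expansions of the following kind belong to Kondrat'ev's theory; compare
\cite[Section~3]{CCDL}. We give a direct proof, because we need to know
that the expansion has a non-zero term.

\begin{lemma}\label{lem:corner}
Let $Ff=\mu f$ with $f\ne0$. Suppose that $0\le\mu\le\kappa$, or that
$\Omega$ is a rectangle and $0\le\mu<1$. Then $\mu>0$. For each vertex
$z_j$ there are a solution $w=\rho+i\eta$ of $\mm(w)=\pm\mu$ with $\rho>0$
and $\eta\ge0$, and constants $c\ne0$ and $\delta>0$, such that
\begin{equation}\label{eq:corner}
 rf(z_j+re_j)=\vartheta\Re\bigl(c\,r^{\pi w/\omega}\bigr)
 +O\bigl(r^{\pi\rho/\omega+\delta}\bigr),\qquad r\downarrow0 .
\end{equation}
Here $\vartheta=1$ for the plus sign, $\vartheta=i$ for the minus sign,
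and $c$ is real if $w$ is real.
\end{lemma}

\begin{proof}
Normalize so that $z_j=0$ and $e_j=1$. After a dilation, $\Omega$ contains
the sector $\{0<|z|<2,\ |\arg z|<\omega/2\}$, and $f$ is integrable on the
arc $|z|=1$ of that sector. By \eqref{eq:trace},
\[
 M(\lambda)=\int_0^1f(r)r^\lambda\dd r
\]
belongs to the Hardy space $H^2$ of the half-plane $\Re\lambda>0$. Let
$M_+$ and $M_-$ be the same transforms of $\Re f$ and $\Im f$, and put
$M^*=M_+-iM_-$.

In every smaller sector $f(z)=O(1/|z|)$. For $|\theta|<\omega/2$ and
$\Re\lambda>0$, Cauchy's theorem therefore gives
\[
 \int_0^1f(re^{i\theta})r^\lambda\dd r
 =e^{-i\theta(\lambda+1)}
 \Bigl(M(\lambda)+i\int_0^\theta f(e^{i\phi})e^{i\phi(\lambda+1)}\dd\phi\Bigr).
\]
Take $g=z^{\lambda-1}$ in \eqref{eq:weak}. On $|z|<1$, use this formula
and its conjugate, and integrate in $\theta$. The result is
\[
 \sin\omega\,M(\lambda)-\mu\frac{\sin\omega\lambda}{\lambda}M^*(\lambda)
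 =Z(\lambda),
\]
where $Z$ collects the arc integrals and the integrals over
$\Omega\cap\{|z|>1\}$. The function $Z$ is entire, and
$|Z(\lambda)|\le Ce^{C|\Re\lambda|+\omega|\Im\lambda|}$. Indeed, the
fastest growing factor in the arc terms is $e^{i(2\theta-\phi)\lambda}$,
with $\phi$ between $0$ and $\theta$. Separating real and imaginary parts
for real $\lambda$, we obtain
\begin{equation}\label{eq:Mpm}
 \Bigl(\sin\omega\mp\mu\frac{\sin\omega\lambda}{\lambda}\Bigr)M_\pm(\lambda)
 =Z_\pm(\lambda),
\end{equation}
with $Z_\pm$ entire and subject to the same bound. Thus $M_\pm$ are
meromorphic in the plane. Being in $H^2$, they have no poles in
$\Re\lambda\ge0$.

Suppose that both are entire, as is automatic when $\mu=0$. An entire
quotient of functions of exponential type is of exponential type
\cite{Levin}. Since $M$ is square integrable on the imaginary axis, the
Paley--Wiener theorem shows that $f(r)=0$ for small $r$. Then $f=0$, a
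contradiction.

So $\mu>0$ and there are poles. They lie at points $\lambda=-\pi w/\omega$
with $\mm(w)=\pm\mu$. By Lemma~\ref{lem:roots}, those of largest real part
are simple, belong to only one of $M_\pm$, and consist of one real point
or one conjugate pair.

To invert the transform, multiply $f(r)$ by a smooth cutoff that is
supported in $[0,1)$ and equals $1$ near $0$. This changes $M$ by an
entire function that is bounded on vertical strips. By \eqref{eq:Mpm}, the
new transform is $O(|\lambda|)$ for large $|\Im\lambda|$ in every vertical
strip. On $\Re\lambda=1$ it decays faster than any power, since Cauchy's
estimates bound each $(r\partial_r)^n(rf)$. By the Phragm\'en--Lindel\"of
convexity theorem, it decays faster than any power in every vertical strip
to the left of that line. Moving the contour in the Mellin inversion
formula just past the first poles proves \eqref{eq:corner}.
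\end{proof}

\subsection{Exclusion of eigenvalues for regular polygons}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:main} for a regular polygon]
Let $\mu\in[0,\kappa]$ be an eigenvalue of $F$. By
Lemma~\ref{lem:corner}, $\mu>0$. The matrix $B^2$ preserves residue
classes, so it has a real eigenvector $X$ for $\mu^2$ that is supported in
one class. Put
\[
 Y=\mu^{-1}BX,\qquad f=\sum X_jE_j,\qquad g=\sum Y_kE_k .
\]
Then $Ff=\mu g$ and $Fg=\mu f$, and both functions are real on $(0,1)$.
Apply Lemma~\ref{lem:corner} to the eigenfunction $(f+g)+i(f-g)$ at the
vertex $1$. Exactly one of $f\pm g$ carries the leading term. Hence both
$rf(1-r)$ and $rg(1-r)$ have an expansion \eqref{eq:corner} with
$\vartheta=1$, the same $w$, and non-zero coefficient. By
Lemma~\ref{lem:roots}, $\eta>0$ and $\mm(i\eta)<\mu$.

Lemma~\ref{lem:quadrature} gives, for $j$ in the class of $X$,
\[
 \mu X_j=\int_\Omega gE_j
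 =N\sin\omega\sqrt{j/\pi}\int_0^\infty r(u)\,g(1-r(u))\,e^{-ju}\dd u .
\]
By \eqref{eq:ru}, there are $c'\ne0$ and $\delta'>0$ such that
\begin{equation}\label{eq:Xj}
 X_j=j^{-1/2}\Re(c'j^{-w})+O(j^{-1/2-\rho-\delta'}).
\end{equation}
The same form of expansion holds for $Y_k$.

Let $B_n$ be the leading $n\times n$ section of the block that links the
classes of $X$ and $Y$, and let $X^{(n)}$ consist of the first $n$ entries
of $X$ in its class. The discarded tails of $X$ and $Y$ have norm
$O(n^{-\rho})$, so
\[
 \|(B_nB_n^{\mathsf T}-\mu^2)X^{(n)}\|=O(n^{-\rho}).
\]
Choose $\xi\in(0,\eta)$ and $\mu_1$ with $\mm(i\xi)<\mu_1<\mu$. Let $v$ be
the projection of $X^{(n)}$ onto the eigenvectors of $B_nB_n^{\mathsf T}$
with eigenvalue greater than $\mu_1^2$. Then
\begin{equation}\label{eq:projection}
 \|v-X^{(n)}\|=O(n^{-\rho}).
\end{equation}

Let $t_h$ run through the large positive numbers at which $c't^{-w}$ is
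real. They form a geometric progression of ratio $e^{\pi/\eta}$. By
\eqref{eq:Xj}, on the window $|\eta\log(j/t_h)|\le\pi/4$ the entries $X_j$
have one sign, which alternates with $h$, and their $\ell^2$ norm is at
least a constant times $t_h^{-\rho}$. If $t_h\le\varepsilon n$, with
$\varepsilon$ small and fixed, this exceeds \eqref{eq:projection}. Then
$v$ has an entry of the same sign in that window. Hence
\begin{equation}\label{eq:lower}
 \var(v)\ge\frac\eta\pi\log n-O(1).
\end{equation}

The matrix $B_nB_n^{\mathsf T}$ is strictly totally positive. By (T2),
$\var(v)$ is less than the number of singular values of $B_n$ above
$\mu_1$. By \eqref{eq:kernel}, $B_n$ is a compression of $C_L+A'$. Here
$A'$ is a fixed compact operator, and $C_L$ has the kernel $\chi(t-t')$ on
$(0,L)$, with $L=\log n+O(1)$. By Szeg\H o's limit theorem for truncated
convolutions \cite[Section~8.6]{GrenanderSzego}, the number of eigenvalues
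of $C_L$ above $\mm(i\xi)$ is $(\xi/\pi+o(1))L$. Only finitely many
singular values of $A'$ exceed $\mu_1-\mm(i\xi)$. Therefore
\[
 \var(v)\le\Bigl(\frac\xi\pi+o(1)\Bigr)\log n ,
\]
which contradicts \eqref{eq:lower}.
\end{proof}

\subsection{The loss of sign changes for rectangles}

For rectangles we prove a statement that also covers the discrete
spectrum.

\begin{theorem}\label{thm:real}
Let $\Omega$ be a rectangle, $0<\mu<1$ and $0\ne f\in\A_\epsilon$, and
suppose that $Ff=\mu f$. Then the exponent $w$ in \eqref{eq:corner} at the
vertex $a+ib$ is real.
\end{theorem}

For the rest of this section we assume, for a contradiction, that
$\eta>0$. By Lemma~\ref{lem:roots}, $\rho>1$ and $\rho\notin\mathbb Z$.

Let $X_m$ and $Y_n$ be the coordinates of $f$ in the basis of
Lemma~\ref{lem:rectangle}. Put $x_m=\sqrt{\alpha_m}X_m$,
$y_n=\sqrt{\beta_n}Y_n$, and
\[
 U(t)=\sum_m\frac{x_m}{(t+k_m^2)^2},\qquad
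 V(t)=\sum_n\frac{y_n}{(t+l_n^2)^2}.
\]
The eigenvalue equation becomes
\begin{equation}\label{eq:system}
 (\mu-d_m)x_m=\alpha_mV(k_m^2),\qquad (\mu-d_n')y_n=\beta_nU(l_n^2).
\end{equation}

We claim that, for some $c_1,c_2\ne0$,
\begin{equation}\label{eq:xy}
\begin{aligned}
 x_m&=k_m\Re(c_1k_m^{-2w})+O(k_m^{1-2\rho-\delta}),\\
 y_n&=l_n\Re(c_2l_n^{-2w})+O(l_n^{1-2\rho-\delta}).
\end{aligned}
\end{equation}
To see this, apply Lemma~\ref{lem:quadrature}, with small $r_0$, to
$\mu(f,E_k)=\Re\int_\Omega fE_k$. By symmetry the four bisectors
contribute equally. Up to exponentially small errors,
$e^{-bk}\Lambda(fE_k)$ vanishes, and $e^{-bk}E_k=\exp(-kre^{-i\pi/4})$ on
the bisector at $a+ib$. By \eqref{eq:corner}, the leading term of
$e^{-bk}(f,E_k)$ is then a positive multiple of
\[
 \Re\Bigl[c\,\Gamma(1+2w)k^{-1-2w}
 \bigl(\vartheta e^{i\pi(1+2w)/4}+\bar\vartheta e^{-i\pi(1+2w)/4}\bigr)\Bigr].
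\]
The last factor is non-zero, since its two terms have different moduli.
Multiplying by $e^{bk}\sqrt{\alpha_m}/\|E_k\|$, which is a constant times
$k^2$ up to an exponentially small error, gives the first line of
\eqref{eq:xy}. The second is proved in the same way.

Call $K>0$ a \emph{crest} if $c_1K^{-2w}$ is real. Consecutive crests have
the ratio $Q=e^{\pi/(2\eta)}$. Define
\[
 n_x(K)=\var(x_m:k_m\le K),\qquad n_U(L)=\var(U(l_n^2):l_n\le L),
\]
and define $n_y$ and $n_V$ in the same manner. By \eqref{eq:xy}, every
large crest satisfies
\begin{equation}\label{eq:growth}
 n_x(QK)\ge n_x(K)+1 .
\end{equation}

The sequence $x$ has infinitely many sign changes, so (T1) says nothing
about $U$ directly. The next lemma replaces its tail by a measure of one
sign.

\begin{lemma}\label{lem:local}
The ratio $c_2/c_1$ is real. There is an integer $J\ge1$, depending only
on $w$, with the following property. For every large crest $K$, with
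$L=Q^JK$, there are a real measure $\nu$ and a function $\psi$, analytic
near $[-L^2,K^2]$, with $\psi(0)=0$ and $\psi'>0$ on that interval, such
that:
\begin{enumerate}
\item $U(t)=\psi'(-t)\,\widehat\nu(-\psi(-t))$ for $0<t\le L^2$;
\item $\nu=\sum_{k_m\le K}x_m\psi'(k_m^2)\delta_{\psi(k_m^2)}+\nu_1$,
where $\nu_1$ is supported to the right of $\psi(K^2)$ and has a bounded
density with the sign of the last atom, which is non-zero;
\item $|\psi(s)|\ge c_0|s|$ on $[-L^2,K^2]$, with $c_0>0$ independent of
$K$, and $\psi(s)\to s$, $\psi'(s)\to1$ for each $s$ as $K\to\infty$.
\end{enumerate}
In particular, $U$ has at most $n_x(K)$ zeros in $(0,L^2]$, counted with
multiplicity, and
\begin{equation}\label{eq:loss}
 n_U(Q^JK)\le n_x(K).
\end{equation}
\end{lemma}

\begin{proof}
We divide the proof into four steps.

\smallskip
\noindent\emph{Step 1: the Cauchy transform.}
Let $R(s)=\sum_mx_m/(k_m^2-s)$, so that $U(t)=R'(-t)$. With
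$h=\lfloor\rho\rfloor$,
\[
 R(s)=-\sum_{r=0}^{h-1}s^{-r-1}\sum_mx_mk_m^{2r}+\widetilde R(s),\qquad
 \widetilde R(s)=s^{-h}\sum_m\frac{x_mk_m^{2h}}{k_m^2-s}.
\]
All the series converge by \eqref{eq:xy}, since $0<\rho-h<1$. After the
scaling $k=|s|^{1/2}u$, the main term of the last series is a Riemann sum
for an absolutely convergent beta integral. Hence
$\widetilde R=R_\infty+o(|s|^{-\rho})$ as $s\to\infty$, uniformly in
closed sectors that omit the positive axis, where
\[
 R_\infty(s)=\frac a4\Bigl(\frac{c_1(-s)^{-w}}{\sin\pi w}
 +\frac{\bar c_1(-s)^{-\bar w}}{\sin\pi\bar w}\Bigr).
\]
By Cauchy's estimates this relation may be differentiated. On the other
hand, \eqref{eq:system} and \eqref{eq:xy} give
$U(l_n^2)=O(l_n^{-2\rho-2})$. So the moments $\sum_mx_mk_m^{2r}$ with
$r<h$ vanish, and $R=\widetilde R$. Since $2w/\sin\pi w=\pm\mu$,
substituting $R_\infty'$ into \eqref{eq:system} yields $c_2=\pm(a/b)c_1$.

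\smallskip
\noindent\emph{Step 2: a curve from $-L^2$ to $K^2$.}
Write points of the closed upper half-plane as $s=-Te^{-i\theta}$, with
$0\le\theta\le\pi$. Then
\begin{equation}\label{eq:ImR}
 \Im R_\infty(s)=\frac a2\Re\Bigl(c_1T^{-w}\frac{\sin w\theta}{\sin\pi w}\Bigr).
\end{equation}
Because $\sin w\theta=\frac i2e^{-iw\theta}(1-e^{2iw\theta})$ and
$|e^{2iw\theta}|<1$ for $\theta>0$, a continuous argument of
$\sin w\theta$ is
\[
 \gamma(\theta)=\frac\pi2-\rho\theta+\operatorname{Arg}(1-e^{2iw\theta}).
\]
It satisfies $\gamma(0+)=\operatorname{Arg}w>0$ and
$\gamma(\pi)<\pi-\rho\pi<0$. As $\sin(\pi w)/w$ is real, we have
$\gamma(\pi)-\gamma(0+)=-J\pi$ for an integer $J\ge1$.

Let $K$ be a crest. Replacing $f$ by $-f$ if necessary, assume that
$c_1K^{-2w}>0$. Let $\mathcal C$ be the curve
\[
 T=K^2\exp\bigl((\gamma(\theta)-\gamma(\pi))/\eta\bigr),
 \qquad0\le\theta\le\pi .
\]
It joins $-L^2$ to $K^2$, and its shape does not depend on $K$. Along
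$\mathcal C$ the expression in parentheses in \eqref{eq:ImR} has constant
argument, and at $\theta=\pi$ it is positive. Thus
$\Im R_\infty\ge cK^{-2\rho}\theta$ on $\mathcal C$. Here and in Step 3,
$c$ and $C$ denote positive constants independent of $K$ and
$\varepsilon$.

Dilate $\mathcal C$ by a factor slightly greater than $1$. If the factor
is close enough to $1$, the lower bound persists, and no $k_m^2>K^2$ lies
at or to the left of the new right endpoint.

\smallskip
\noindent\emph{Step 3: the sign of $\Im R$ on $\mathcal C$.}
Fix a small $\varepsilon_0>0$ such that $x_m\ge cK^{1-2\rho}$ whenever
$|k_m^2-K^2|\le4\varepsilon_0K^2$ and $K$ is large. Let $R_1$ be the sum
of $x_m/(k_m^2-s)$ over these $m$. The series for $\widetilde R$ shows
that $R-R_1$ is holomorphic and $O(K^{-2\rho})$ in the disc
$|s-K^2|\le2\varepsilon_0K^2$. It is real on the real axis. Therefore
\[
 |\Im(R-R_1)(s)|\le CK^{-2\rho-2}\Im s,
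 \qquad|s-K^2|\le\varepsilon_0K^2,\quad\Im s>0 .
\]
Now let $|s-K^2|\le\varepsilon K^2$ and $\Im s>0$, where
$\varepsilon<\varepsilon_0$. For large $K$, at least $c\varepsilon K$ of
the points $k_m^2$ lie within $2\varepsilon K^2$ of $s$. Hence
\[
 \Im R_1(s)\ge c\,\varepsilon^{-1}K^{-2\rho-2}\Im s .
\]
Fix $\varepsilon$ so small that this dominates the previous bound. Then
$\Im R>0$ in this half-disc.

The rest of $\mathcal C$ lies in a fixed closed sector that omits the
positive axis. There $\Im(R-R_\infty)=o(K^{-2\rho})\,\theta$, by the
differentiated asymptotics of Step 1 and because $R-R_\infty$ is real on
the negative axis. So $\Im R\ge0$ on all of $\mathcal C$ when $K$ is
large.

\smallskip
\noindent\emph{Step 4: localization.}
Let $\mathcal D$ be the Jordan domain between $\mathcal C$ and the real
axis. Let $\psi$ map $\mathcal D$ conformally onto the upper half-plane,
with $\psi(0)=0$, $\psi'(0)=1$, and with the left endpoint of $\mathcal C$
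sent to $\infty$. By reflection, $\psi$ is analytic across the base of
$\mathcal D$ and univalent in a disc about $0$ of radius comparable to
$K^2$. Koebe's growth and distortion theorems, together with the
monotonicity of $\psi$ on the base, give (3).

The function
\[
 \Im\Bigl(R(s)-\sum_{k_m\le K}\frac{x_m\psi'(k_m^2)}{\psi(k_m^2)-\psi(s)}\Bigr)
\]
is harmonic in $\mathcal D$. The poles cancel, so it is continuous on
$\overline{\mathcal D}$. It vanishes on the base and equals $\Im R\ge0$ on
$\mathcal C$. The Poisson formula in the variable $\psi$ gives
\[
 \Im R(s)=\int\Im\frac1{\tau-\psi(s)}\dd\nu(\tau),\qquad s\in\mathcal D,
\]
with $\nu$ as in (2). The normal derivative at $s=-t$ gives (1). Finally,
$\var(\nu)=n_x(K)$, so the last assertions follow from (T1).
\end{proof}

Since $c_2/c_1$ is real, the lemma also applies to $y$ and $V$, with the
same crests and the same $J$.

The sequence $d_n'$ is either negative, or positive and strictly
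decreasing to $0$. Hence $\mu-d_n'$ is negative on a possibly empty
initial segment, then vanishes at most once, and is positive afterwards.
By \eqref{eq:system},
\begin{equation}\label{eq:gain}
 n_y(L)\le n_U(L)+1,\qquad\text{and similarly}\qquad n_x(K)\le n_V(K)+1 .
\end{equation}
This includes the case $\mu=d_n'$, in which $U(l_n^2)=0$ and $y_n$ may
have either sign. Indeed, $y_n$ can then take part in two sign changes
only if its nearest non-zero neighbours have equal signs. In that event
the sequence $U(l_n^2)$ itself changes sign across the index $n$.

Combining \eqref{eq:growth}, \eqref{eq:loss} and \eqref{eq:gain}, we get
\begin{align*}
 n_x(K)+2J\le n_x(Q^{2J}K)&\le n_V(Q^{2J}K)+1\le n_y(Q^JK)+1\\
 &\le n_U(Q^JK)+2\le n_x(K)+2 .
\end{align*}
Thus $J=1$, and equality holds throughout. For all large crests $K$,
\begin{equation}\label{eq:equality}
 n_U(QK)=n_x(K),\qquad n_y(K)=n_U(K)+1,
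\end{equation}
and the same is true with $(x,U)$ and $(y,V)$ interchanged.

\subsection{Exclusion of the borderline case}

We first extract from \eqref{eq:equality} the position of the zeros of
$U$.

\begin{lemma}\label{lem:zeros}
We have $\epsilon_1=1$. The positive zeros $u_1<u_2<\cdots$ of $U$ are
simple, and exactly $n_x(K)$ of them lie in $(0,Q^2K^2]$ for each large
crest $K$. There is $j\ge1$ such that
\begin{enumerate}
\item $u_r\ge l_{r+1}^2$ for all $r\ge j$;
\item $y_1,\dots,y_j$ are non-zero and alternate in sign;
\item $\beta_n|U(l_n^2)|<d_n'|y_n|$ for $n\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:equality}, the sign changes of the sequence $U(l_n^2)$
account for all the zeros that Lemma~\ref{lem:local} allows. So the zeros
are simple, $u_1>l_1^2$, and each interval $(u_r,u_{r+1})$ contains some
$l_n^2$. In particular $u_r>l_r^2$, and $u_r\ge l_{r+1}^2$ implies
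$u_{r+1}>l_{r+2}^2$.

Let $n_0$ be the number of $n$ with $d_n'\ge\mu$. Suppose that
$u_r<l_{r+1}^2$ for all $r\le n_0$. Then
$U(l_1^2),\dots,U(l_{n_0+1}^2)$ are non-zero and alternate. By
\eqref{eq:system}, no $d_n'$ equals $\mu$, and the signs of $y_n$ are
those of $U(l_n^2)$ with the first $n_0$ reversed. This gives
$n_y(K)\le n_U(K)$, contrary to \eqref{eq:equality}.

Hence there is a least $j\le n_0$ with $u_j\ge l_{j+1}^2$, and (1) holds.
As $n_0\ge1$, we have $\epsilon_1=1$. The values
$U(l_1^2),\dots,U(l_j^2)$ are non-zero and alternate. Now
\eqref{eq:system} shows that $0<d_n'-\mu<d_n'$ for $n\le j$, and gives (2)
and (3).
\end{proof}

By symmetry, $\epsilon_2=1$, and there is an index $i$ with the
corresponding properties for $V$ and $x$. In particular, $k_m=\pi m/a$ and
$l_n=\pi n/b$.

The next lemma bounds the first atoms of a measure by the first values of
its transform, provided that the later zeros lie far enough to the right.

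\begin{lemma}\label{lem:compare}
Let $1\le i,j<\ell$, $0<\xi_1<\dots<\xi_\ell$ and
$0<\lambda_1<\dots<\lambda_\ell$. Let
$\tau_1<\dots<\tau_\ell<\tau_{\ell+1}=\infty$ satisfy $\tau_r\ge\xi_r$,
with equality for $r\le i$. Let $\nu$ be a real measure on
$[\tau_1,\infty)$ with $\int\tau^{-2}\dd|\nu|<\infty$, and assume that
\begin{itemize}
\item $\nu$ has one sign on each $[\tau_r,\tau_{r+1})$, and these signs
alternate;
\item for $r<i$, its mass in $[\tau_r,\tau_{r+1})$ is concentrated at
$\tau_r$;
\item $\widehat\nu$ vanishes at points $t_{j+1}<\dots<t_\ell$ with
$t_r\ge\lambda_r$.
\end{itemize}
Put
\[
 \Theta(t)=\prod_{r=1}^\ell\frac{1-t/\lambda_r}{1+t/\xi_r},
\]
and let $\theta_m$ be the residue of $\Theta$ at $-\xi_m$. Then
\[
 \max_{m\le i}\frac{|\nu(\{\xi_m\})|}{|\theta_m|}
 \le\max_{n\le j}\frac{|\widehat\nu(\lambda_n)|}{|\Theta'(\lambda_n)|}.
\]
\end{lemma}

\begin{proof}
For increasing positive $\ell$-tuples $t$ and $\tau$, let
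$\mathsf M_{nm}=(t_n+\tau_m)^{-2}$. By (T1), the numbers
$g_{mn}(t,\tau)=(-1)^{m+n}(\mathsf M^{-1})_{mn}$ are positive. The
function
\[
 \phi_m(s)=\sum_n\frac{(\mathsf M^{-1})_{mn}}{(t_n+s)^2}
\]
satisfies $\phi_m(\tau_r)=\delta_{mr}$. By (T1), these $\ell-1$ zeros are
simple, and there are no other positive ones. So $\phi_m$ has the sign
$(-1)^{r-m}$ on $(\tau_r,\tau_{r+1})$ for $r\ge m$. Differentiating the
inverse matrix gives
$\partial_{\tau_r}(\mathsf M^{-1})_{mn}=-\phi_m'(\tau_r)(\mathsf M^{-1})_{rn}$.
Hence, using the symmetry between $t$ and $\tau$ for the second
inequality,
\begin{equation}\label{eq:monotone}
 \partial_{\tau_r}g_{mn}=-|\phi_m'(\tau_r)|\,g_{rn}<0\quad(r>m),\qquad
 \partial_{t_r}g_{mn}<0\quad(r>n).
\end{equation}

Now take the given $\tau_r$ and $t_r$, with $t_n=\lambda_n$ for $n\le j$,
and let $m\le i$. The measure $\phi_m\,\nu$ has one sign. Therefore
\begin{equation}\label{eq:dual}
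 |\nu(\{\xi_m\})|\le\Bigl|\int\phi_m\dd\nu\Bigr|
 \le\sum_{n\le j}g_{mn}(t,\tau)\,|\widehat\nu(\lambda_n)| .
\end{equation}

By Rolle's theorem, $\Theta'$ has a zero
$t_r^0\in(\lambda_{r-1},\lambda_r)$ for each $r>j$. Set $t_n^0=\lambda_n$
for $n\le j$. Along the segment from $(t,\tau)$ to $(t^0,\xi)$, both tuples
stay increasing. Only the $t_r$ with $r>j$ and the $\tau_r$ with $r>i$
move, and they move to the left. By \eqref{eq:monotone},
\[
 g_{mn}(t,\tau)\le g_{mn}(t^0,\xi),\qquad m\le i,\quad n\le j .
\]
Finally, $-\Theta'(t)=\sum_m\theta_m(t+\xi_m)^{-2}$, and the values
$\Theta'(\lambda_n)$ alternate in sign. Evaluating at the points $t^0_r$
and solving for $\theta_m$, we get
\[
 |\theta_m|=\sum_{n\le j}g_{mn}(t^0,\xi)\,|\Theta'(\lambda_n)| .
\]
Comparison with \eqref{eq:dual} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $K$ be a large crest, take $\psi$ and $\nu$ from
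Lemma~\ref{lem:local}, and put $\ell=n_x(K)+1$. By \eqref{eq:equality}, we
have $k_\ell\le K$ and $l_\ell\le QK$. Set
\[
 \xi_r=\psi(k_r^2),\qquad\lambda_r=-\psi(-l_r^2)\quad(r\le\ell),\qquad
 t_r=-\psi(-u_{r-1})\quad(j<r\le\ell).
\]
The non-zero atoms of $\nu$ form $\ell$ consecutive groups of alternating
signs. Let $\tau_r$ be the position of the first atom in the $r$th group.
Then $\tau_r\ge\xi_r$. Since $x_1,\dots,x_i$ are non-zero and alternate,
equality holds for $r\le i$, and the groups with $r<i$ are single atoms.
By Lemma~\ref{lem:zeros}(1), $t_r\ge\lambda_r$. So
Lemma~\ref{lem:compare} applies.

Let $K\to\infty$. Then $\ell\to\infty$, while $i$ and $j$ stay fixed. By
Lemma~\ref{lem:local}(3) and dominated convergence, the numerator and the
denominator of $\Theta$ converge locally uniformly in the plane to
\[
 \prod_n\Bigl(1-\frac t{l_n^2}\Bigr)=\frac{\sin b\sqrt t}{b\sqrt t},
 \qquad
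 \prod_m\Bigl(1+\frac t{k_m^2}\Bigr)=\frac{\sinh a\sqrt t}{a\sqrt t}.
\]
It follows that
\[
 |\theta_m|\longrightarrow\frac{2k_m\sinh bk_m}{b},\qquad
 |\Theta'(\lambda_n)|\longrightarrow\frac{a}{2l_n\sinh al_n}.
\]
Also $\nu(\{\xi_m\})\to x_m$ and $\widehat\nu(\lambda_n)\to U(l_n^2)$.
Hence
\[
 \max_{m\le i}\frac{b\,|x_m|}{2k_m\sinh bk_m}
 \le\max_{n\le j}\frac{2l_n\sinh al_n}{a}\,|U(l_n^2)| .
\]
By \eqref{eq:coefficients} with $\epsilon_1=1$,
\[
 \frac{d_n'}{\beta_n}=\frac{ab}{4l_n^2\sinh^2al_n}.
\]
Lemma~\ref{lem:zeros}(3) therefore gives
\[
 \max_{m\le i}\frac{|x_m|}{k_m\sinh bk_m}
 <\max_{n\le j}\frac{|y_n|}{l_n\sinh al_n}.
\]
Interchanging the roles of the two sides of the rectangle gives the
opposite strict inequality. This contradiction shows that $\eta=0$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:main} for a rectangle]
An eigenvalue $\mu\in[0,\kappa]$ of $F$ has an eigenfunction in some
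$\A_\epsilon$. By Lemma~\ref{lem:corner}, $\mu>0$, and by
Theorem~\ref{thm:real} the exponent $w$ is real. This is impossible by
Lemma~\ref{lem:roots}(1).
\end{proof}

\section{Eigenvalues outside the essential spectrum}

\begin{proof}[Proof of part (3) of Theorem~\ref{thm:main}]
We begin with finiteness, using \eqref{eq:H}. In the cosine
representation, $\kappa-H_0\ge c\,\xi^2/(1+\xi^2)$. Split $v=v_1+v_2$ into
its parts with frequencies $\xi\le1$ and $\xi>1$. Then
\[
 \|v_1'\|^2+\|v_2\|^2\le C\langle(\kappa-H_0)v,v\rangle .
\]
The condition $v_1(0)=0$ has finite codimension and implies
$\|Gv_1\|\le C\|v_1'\|$. Under this condition,
$\|Gv\|^2\le C'\langle(\kappa-H_0)v,v\rangle$. Since $A$ is compact,
finitely many further conditions ensure that
$\langle AGv,Gv\rangle\le\|Gv\|^2/C'$. Thus $H\le\kappa$ on a subspace of
finite codimension, and $F$ has finitely many eigenvalues above $\kappa$.
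By the symmetry $f\mapsto if$, the same holds below $-\kappa$.

Now let $\kappa<\mu<1$, and let $w_0\in(0,1/2)$ be the real solution of
$\mm(w_0)=\mu$. By Lemma~\ref{lem:corner} and Theorem~\ref{thm:real},
\[
 f\longmapsto\lim_{r\downarrow0}r^{1-2w_0}f(a+ib-re^{i\pi/4})
\]
is an injective real-valued linear functional on
$\ker(F-\mu)\cap\A_\epsilon$. So this space has dimension at most one, and
for a non-zero element $f$ the function $\Re f$ is unbounded near $a+ib$.
So is $\Im f$: otherwise the gradient estimate for harmonic functions
would give $f'=O(1/r)$, and hence $f=O(|\log r|)$, on the bisector. By
parity, the same is true at the other vertices. The eigenfunctions of $S$
for $(1\mp\mu)/2$ are $\Re f$ and $\Im f$, by
Lemma~\ref{lem:friedrichs}, and this completes the proof.
\end{proof}

\section{Open problems}

Both proofs of part (2) use a basis in which the coupling terms of $F$ are
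totally positive. We do not know such a basis for other polygons.

\smallskip
\noindent\textbf{Question 1.}
Can the Cosserat operator of a triangle have a non-trivial eigenvalue in
its essential spectrum?

\smallskip
Part (3) of Theorem~\ref{thm:main} leaves open whether two parity classes
can share an eigenvalue.

\smallskip
\noindent\textbf{Question 2.}
Is every non-trivial Cosserat eigenvalue of a rectangle simple?

\begin{thebibliography}{99}

\bibitem{Cosserat}
E. Cosserat and F. Cosserat,
\emph{Sur les \'equations de la th\'eorie de l'\'elasticit\'e},
C. R. Acad. Sci. Paris \textbf{126} (1898), 1089--1091.

\bibitem{CCDL}
M. Costabel, M. Crouzeix, M. Dauge and Y. Lafranche,
\emph{The inf-sup constant for the divergence on corner domains},
Numer. Methods Partial Differential Equations \textbf{31} (2015), 439--458.

\bibitem{Davis}
P. J. Davis, \emph{Triangle formulas in the complex plane},
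Math. Comp. \textbf{18} (1964), 569--577.

\bibitem{Friedrichs}
K. Friedrichs,
\emph{On certain inequalities and characteristic value problems for
analytic functions and for functions of two variables},
Trans. Amer. Math. Soc. \textbf{41} (1937), 321--364.

\bibitem{GK}
F. R. Gantmacher and M. G. Krein,
\emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical
Systems}, AMS Chelsea, Providence, 2002.

\bibitem{GrenanderSzego}
U. Grenander and G. Szeg\H o,
\emph{Toeplitz Forms and Their Applications},
University of California Press, Berkeley, 1958.

\bibitem{Karlin}
S. Karlin, \emph{Total Positivity}, Vol.~I,
Stanford University Press, Stanford, 1968.

\bibitem{Levin}
B. Ya. Levin, \emph{Lectures on Entire Functions},
Amer. Math. Soc., Providence, 1996.

\bibitem{LiShipman}
W. Li and S. P. Shipman,
\emph{Embedded eigenvalues for the Neumann--Poincar\'e operator},
arXiv:1806.00950.

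\bibitem{Liu}
X. Liu, \emph{The inf-sup constant of the divergence on regular polygons},
arXiv:2612.03840.

\bibitem{MaLuZu}
T. Ma, Y. Lu and C. Zu,
\emph{On the spectra of multiplicative Hilbert operator on Bergman spaces
of Dirichlet series}, arXiv preprint, August 2026.

\bibitem{Meleshko}
V. V. Meleshko,
\emph{Selected topics in the history of the two-dimensional biharmonic
problem}, Appl. Mech. Rev. \textbf{56} (2003), 33--85.

\bibitem{Mikhlin}
S. G. Mikhlin,
\emph{The spectrum of a family of operators in the theory of elasticity},
Russian Math. Surveys \textbf{28} (1973), no.~3, 45--88.

\bibitem{Perfekt}
K.-M. Perfekt,
\emph{Plasmonic eigenvalue problem for corners: limiting absorption
principle and absolute continuity in the essential spectrum},
arXiv:1911.12294.

\bibitem{PutinarShapiro}
M. Putinar and H. S. Shapiro,
\emph{The Friedrichs operator of a planar domain},
Oper. Theory Adv. Appl. \textbf{113} (2000), 303--330.

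\bibitem{Yafaev}
D. R. Yafaev, \emph{Mathematical Scattering Theory: General Theory},
Amer. Math. Soc., Providence, 1992.

\bibitem{Zsuppan}
S. Zsupp\'an,
\emph{On the spectrum of the Schur complement of the Stokes operator via
conformal mapping}, Methods Appl. Anal. \textbf{11} (2004), 133--154.

\end{thebibliography}

\end{document}
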